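\documentclass[11pt]{amsart}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent {\it Proof.\ }}
\newcommand{\R}{{\mathbb R}}
\newcommand{\innerxy}[2]{\langle #1 , #2 \rangle}
\newcommand{\nmx}[1]{\|#1\|}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bp}{{\bf p}}
\newcommand{\be}{{\bf e}}
\newcommand{\bzero}{{\bf 0}}

\title[Why planes fail to extremize the Hausdorff area]
{Why planes fail to extremize the Hausdorff area in a projective Finsler space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finsler manifold, Hausdorff measure, minimal submanifolds,
projective metrics.}
\subjclass{53B40; 49Q05}

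\begin{document}

\begin{abstract}
We give a short proof, free of machine computation, of the theorem of
\'Alvarez Paiva and Berck that a totally geodesic plane in a Finsler space
may fail to be extremal for the Hausdorff area. One elementary
first-variation formula treats both the lines and the planes of their
example. For lines it vanishes term by term. For planes it cannot vanish,
because exactly one of its terms blows up under analytic continuation.
The argument extends to flats of any dimension greater than one.
\end{abstract}

\maketitle

\section{Introduction}

A totally geodesic submanifold of a Riemannian manifold is minimal. Whether
the same is true in a Finsler manifold depends on how area is measured.
Berck~\cite{Berck} proved that it is true for the Holmes-Thompson volume,
while \'Alvarez Paiva and Berck~\cite{AB} showed that it is false for the
Hausdorff measure. Their example, which they also use to rule out filling
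theorems and Crofton formulas for this measure, is written in terms of the
Euclidean norm and inner product of $\R^3$ as
\begin{equation}\label{metric}
\varphi_\lambda(\bx,\bv) =
\frac{(1+\lambda^2\nmx{\bx}^2)\nmx{\bv}^2 + \lambda^2\innerxy{\bx}{\bv}^2}
{\nmx{\bv}} .
\end{equation}

\begin{theorem*}[\'Alvarez Paiva and Berck]
Let $\lambda$ be a real number. Then $\varphi_\lambda$ is a Finsler metric
on $\R^3$ and its geodesics are straight lines. The planes of $\R^3$ are
all extremal for its Hausdorff area functional if and only if $\lambda=0$.
\end{theorem*}

The proof in \cite{AB}, which is the only one we know of, obtains the area
integrand from a Funk transform. It then uses Hilbert-Lepage forms to
derive a partial differential equation that characterizes the integrands
whose planes are extremal, and finally checks with Maple that this
equation, in six variables, is not satisfied.

The proof given here rests on two remarks. The first is that the
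restriction of $\varphi_\lambda$ to a tangent line or plane is described
by two numbers, $A$ and $B$. This reduces the first variation along a flat
to a function of one variable. The second is that we need not compute this
function. The density of length is $B$, the density of area is $B^{3/2}$
times a positive analytic factor, and the first variation contains two
derivatives with respect to $B$. In the case of area it is therefore
singular at $B=0$, and an analytic function with a singularity is not
identically zero.

Several ingredients have been used before. The two calculations in
Section~\ref{metrics-section} are condensed from \cite{AB}, where the idea
of passing from the circle to an ellipse is credited to P\"uttmann. The
first variation of the Hausdorff area was studied in general by
Shen~\cite{Shen}. Expressing it through the ratio of the Finsler area to a
Riemannian one is a familiar device: see Cui and Shen~\cite{Cui-Shen} and,
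for a hypersurface formula of the same type as our
Proposition~\ref{variation}, Chen~\cite[Proposition~3.3]{Chen}. What we
contribute is the singularity argument, together with a direct derivation
that yields both halves of the theorem. No result of these papers is
assumed.

The metrics and their area integrands are described in
Section~\ref{metrics-section}, and the theorem is proved in
Section~\ref{variation-section}. Section~\ref{higher-section}, which is not
needed for that proof, treats flats of higher dimension.

\section{The metrics and their area integrands}\label{metrics-section}

It costs nothing to regard~(\ref{metric}) as a function on the tangent
bundle of $\R^n$, $n\geq 3$. Given a point $\bx$ and a linear subspace $T$,
let $\bx_T$ be the orthogonal projection of $\bx$ onto $T$, and set
\begin{equation}\label{AB}
A = 1+\lambda^2\nmx{\bx}^2, \qquad B = A + \lambda^2\nmx{\bx_T}^2 .
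\end{equation}
Note that $0 < A \leq B < 2A$. If $T$ is a line, then
$\varphi_\lambda(\bx,\bv) = B\nmx{\bv}$ for $\bv$ in $T$. If $T$ is a plane,
and we take orthonormal coordinates on it whose first axis contains
$\bx_T$, then
\begin{equation}\label{restriction}
\varphi_\lambda(\bx,\bv) = \frac{Bv_1^2 + Av_2^2}{\sqrt{v_1^2+v_2^2}}
\qquad (\bv \in T).
\end{equation}

\begin{lemma}\label{Finsler}
The function $\varphi_\lambda$ is a Finsler metric.
\end{lemma}

\Proof
It is even and homogeneous of degree one in $\bv$, and it is smooth and
positive for $\bv\neq\bzero$. We must see that the Hessian of
$\varphi_\lambda^2$ in $\bv$ is positive definite, and it is enough to do so
on each plane $T$. In polar coordinates~(\ref{restriction}) reads
$rf(\theta)$, with $f = B\cos^2\theta + A\sin^2\theta$. The Hessian of
$(rf)^2/2$ is $(f\,dr + rf'\,d\theta)^2 + f(f+f'')\,r^2d\theta^2$, and
$$
f+f'' = (2A-B)\cos^2\theta + (2B-A)\sin^2\theta > 0 . \eqno\qed
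$$

By a theorem of Busemann~\cite{Busemann}, the Hausdorff measure of a
$k$-dimensional normed space is the multiple of Lebesgue measure that gives
the unit ball the volume $\epsilon_k$ of the Euclidean unit $k$-ball. The
{\it Hausdorff $k$-area\/} of a submanifold $N$ is obtained by using this
measure on each tangent space. In other words, it is $\int_N G\,d\sigma$,
where $d\sigma$ is the Euclidean volume element and the {\it density\/} $G$
is $\epsilon_k$ divided by the Euclidean volume of
$\{\bv\in T_\bx N : \varphi_\lambda(\bx,\bv)\leq 1\}$. For $k=1$ this is the
length of $N$, and $G=B$.

\begin{lemma}\label{density}
For $k=2$ the density is $G = 2(AB)^{3/2}/(A+B)$.
\end{lemma}

\Proof
Substituting $\bv = (B^{-1/2}r\cos\theta,\,A^{-1/2}r\sin\theta)$
in~(\ref{restriction}) turns the condition $\varphi_\lambda\leq1$ into
$r^2 \leq B^{-1}\cos^2\theta + A^{-1}\sin^2\theta$. Hence the unit disc has
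Euclidean area
$$
\frac{1}{2\sqrt{AB}}\int_0^{2\pi}
\left(\frac{\cos^2\theta}{B}+\frac{\sin^2\theta}{A}\right)d\theta
= \frac{\pi(A+B)}{2(AB)^{3/2}} . \eqno\qed
$$

\section{The first variation along a flat}\label{variation-section}

A submanifold is {\it extremal\/} if its first variation vanishes for all
compactly supported deformations. Write a $k$-dimensional flat as $\bp+T$,
with $\bp$ orthogonal to the subspace $T$. Small deformations of the flat
are graphs over it, so it suffices to consider the submanifolds
$$
N_t = \{\bp+\by+t\,\bu(\by) : \by\in T\},
$$
where $\bu : T\rightarrow T^\perp$ is smooth and compactly supported.
Integrals over $N_t$ are taken over a fixed ball in $T$ containing the
support of $\bu$. Subscripts on $G$ denote partial derivatives.

\begin{proposition}\label{variation}
Let $G(A,B)$ be a smooth function of $A,B>0$, and let
$c = 1+\lambda^2\nmx{\bp}^2$. Then
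\begin{equation}\label{first-variation}
\frac{d}{dt}\Big|_{t=0}\int_{N_t} G\,d\sigma =
2\lambda^2\int_T E(\lambda^2\nmx{\by}^2)\,\innerxy{\bp}{\bu(\by)}\,d\by ,
\end{equation}
where
\begin{equation}\label{E}
E(s) = G_A - (k-1)G_B - 2sG_{AB} - 4sG_{BB}
\end{equation}
and the derivatives of $G$ are evaluated at $(A,B) = (c+s,\,c+2s)$.
\end{proposition}

\Proof
Let $\be_1,\ldots,\be_k$ be an orthonormal basis of $T$. The vectors
$\be_i + t\,\partial_i\bu$ span the tangent space of $N_t$ at
$\bx = \bp+\by+t\bu$, and their Gram matrix is $I+O(t^2)$. To first order in
$t$, then, they are orthonormal and $d\sigma = d\by$. Setting
$w = \innerxy{\bp}{\bu}$, we have
\begin{align*}
\nmx{\bx}^2 &= \nmx{\bp}^2+\nmx{\by}^2+2tw+O(t^2), \\
\innerxy{\bx}{\be_i+t\,\partial_i\bu} &= y_i + t\,\partial_i w + O(t^2).
\end{align*}
By~(\ref{AB}), at $t=0$ we have $(A,B) = (c+s,\,c+2s)$ with
$s=\lambda^2\nmx{\by}^2$, and
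$$
\dot A = 2\lambda^2 w, \qquad
\dot B = 2\lambda^2\left(w+\innerxy{\by}{\nabla w}\right).
$$
After an integration by parts, the first variation
$\int_T(G_A\dot A+G_B\dot B)\,d\by$ becomes
$$
2\lambda^2\int_T\left(G_A+G_B-\operatorname{div}(G_B\,\by)\right)w\,d\by .
$$
Since $\innerxy{\by}{\nabla s}=2s$, we have
$\operatorname{div}(G_B\,\by) = kG_B+2s(G_{AB}+2G_{BB})$, and the formula
follows.
\qed \medskip

We can now prove the theorem of the introduction, in a form that says which
planes are extremal.

\begin{theorem}\label{main}
For every real $\lambda$, the geodesics of the Finsler metric
$\varphi_\lambda$ on $\R^3$ are straight lines. A plane is extremal for the
Hausdorff area if $\lambda=0$ or if it contains the origin. In every other
case, no nonempty open subset of the plane is extremal.
\end{theorem}

\Proof
For length we have $k=1$ and $G=B$, so each term of~(\ref{E}) is zero. Thus
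every line is an extremal of length and, when run at constant speed, a
geodesic. A geodesic of a Finsler metric is determined by its initial
velocity, so there are no others.

For area, (\ref{first-variation}) vanishes if $\lambda=0$ or $\bp=\bzero$.
Suppose that neither is the case. By Lemma~\ref{density},
$$
G = B^{3/2}H, \qquad H = \frac{2A^{3/2}}{A+B} .
$$
Although only the values $s\geq0$ occur on the plane, formula~(\ref{E})
defines a real-analytic function on the whole interval $s>-c/2$, since
$A=c+s$ and $B=c+2s$ are positive there. As $s$ decreases to $-c/2$, the
point $(A,B)$ tends to $(c/2,0)$, near which $H$ is smooth and positive.
Therefore $G_A$, $G_B$, and $G_{AB}$ tend to zero, while
$$
G_{BB} = \tfrac34B^{-1/2}H+O(B^{1/2}) \longrightarrow \infty .
$$
It follows that $E$ is unbounded. Being analytic and not identically zero,
it has isolated zeros.

Every nonempty open subset of $T$ thus contains a disc on which
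$E(\lambda^2\nmx{\by}^2)$ does not vanish. If $\bu=\chi\bp$, where
$\chi\geq0$ is a nonzero bump function supported in that disc,
then~(\ref{first-variation}) is not zero.
\qed \medskip

In hindsight, the singularity can be seen in the machine output reported
in \cite[Section~4]{AB}: the factor $\sqrt{2+8\lambda^2t^2}$ in its
denominator is our $\sqrt{2B}$.

\section{Flats of higher dimension}\label{higher-section}

All that we used about the density was its analyticity and its behavior at
$B=0$. In dimension $k$ it vanishes there to order $(k+1)/2$. This exponent
is killed by two differentiations only when $k=1$, which explains why lines
are exceptional.

\begin{theorem}
Let $2\leq k<n$ and $\lambda\neq0$. A $k$-dimensional flat in
$(\R^n,\varphi_\lambda)$ is extremal for the Hausdorff $k$-area if and only
if it contains the origin.
\end{theorem}

\Proof
In orthonormal coordinates $(v_1,\bv')$ on $T$ whose first axis contains
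$\bx_T$, the norm is $(Bv_1^2+A\nmx{\bv'}^2)/\nmx{\bv}$. Substitute
$\bv=(B^{-1/2}r\omega_1,\,A^{-1/2}r\omega')$, with $(\omega_1,\omega')$ in
$S^{k-1}$. The unit ball becomes
$r^2\leq\omega_1^2/B+\nmx{\omega'}^2/A$, and so
$$
G = B^mH, \qquad m=\frac{k+1}{2}, \qquad H=\frac{A^{(k-1)/2}}{J(B/A)} ,
$$
where $J(\tau)$ is the mean of $(\omega_1^2+\tau\nmx{\omega'}^2)^{k/2}$ over
the sphere.

The function $J$ extends holomorphically to $\operatorname{Re}\tau>0$, so
$E$ is again analytic for $s>-c/2$. As $\tau$ decreases to zero,
$J(\tau)\rightarrow J(0)>0$. Differentiating under the integral sign shows
that $J'$ stays bounded, and that $J''$ is bounded if $k\neq3$ and
$O(\tau^{-1/2})$ if $k=3$. Hence, as $s$ decreases to $-c/2$, the function
$H$ has a positive limit $H_0$, its first derivatives are bounded, and its
second derivatives are $O(B^{-1/2})$. Consequently $G_A$, $G_B$, and
$G_{AB}$ are $O(B^{m-1})$, and $G_{BB}=m(m-1)B^{m-2}H+O(B^{m-1})$.
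By~(\ref{E}),
$$
B^{2-m}E \longrightarrow 2c\,m(m-1)H_0 > 0 .
$$
Thus $E$ has isolated zeros. If $\bp\neq\bzero$, a bump function chosen as
in the proof of Theorem~\ref{main} makes~(\ref{first-variation}) nonzero.
If $\bp=\bzero$, then~(\ref{first-variation}) vanishes for every $\bu$.
\qed

\end{document}
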